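\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aloc}{A_p^{\rm loc}}

\begin{document}

\title{A characterization of the weights for pseudo-differential operators with smooth symbols and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad For a local $A_p$ weight $\w$, we give an explicit condition which is necessary and sufficient for all operators of a H\"ormander class $S^m_{\rho,\delta}$, $\delta<1$, to be bounded on $L^p(\w)$. For an arbitrary weight, the same condition determines the critical order $m$. If also $\rho<1$, commutators with $BMO$ functions cost exactly one logarithm. An example shows that the local $A_p$ hypothesis cannot be removed.

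\section{Introduction}

Fix $m\in\R$ and $0\le\rho,\delta\le1$. The class $S^m_{\rho,\delta}$ consists of the smooth functions $a$ on $\R^n\times\R^n$ for which all the seminorms
$$\|a\|_N=\max_{|\alpha|,|\beta|\le N}\ \sup_{x,\xi}\,(1+|\xi|)^{-m-\delta|\alpha|+\rho|\beta|}|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|$$
are finite. We write $L^m_{\rho,\delta}$ for the corresponding class of operators
$$T_af(x)=\int_{\R^n}a(x,\xi)e^{2\pi ix\cdot\xi}\hat f(\xi)\,d\xi .$$

Miller \cite{Mi} proved that operators in $L^0_{1,0}$ are bounded on $L^p(\w)$ for $\w\in A_p$. Tang \cite{Ta} extended this, together with the commutator estimate, to larger classes $A_p(\varphi)$; see also Bui \cite{Bu}. For $\rho<1$, Muckenhoupt weights were treated by Chanillo and Torchinsky \cite{CT}, Michalowski, Rule and Staubach \cite{MRS}, Wang \cite{Wa}, and Park and Tomita \cite{PT}. For $\delta\le\rho$, Beltran \cite{Be} controlled the operators in $L^2$ by a tangential maximal function of the weight. Beltran and Cladek \cite{BC} obtained sparse bounds, and hence estimates for intersections of Muckenhoupt and reverse H\"older classes; see also Yamamoto \cite{Ya}.

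These results give sufficient conditions, some of them optimal within a given scale of weight classes. Our aim is to decide, for an individual weight, which classes $L^m_{\rho,\delta}$ act boundedly. We need some notation first.

Throughout, $1<p<\infty$. A weight is a positive function $\w$ such that $\w$ and $\sigma=\w^{1-p'}$ are locally integrable. (Local integrability of $\sigma$ is already forced by the boundedness of $e^{\Delta}$.) An operator $T$ is bounded on $L^p(\w)$ if
$$|\av{Tf,g}|\le C\|f\|_{L^p(\w)}\|g\|_{L^{p'}(\sigma)},\qquad f,g\in C_0^\infty .$$
For a cube $Q$, $\ell(Q)$ is its sidelength, $\av f_Q$ is the mean of $f$ on $Q$, and
$$u_Q=\av{\w}_Q^{1/p},\qquad v_Q=\av{\sigma}_Q^{1/p'}.$$
H\"older's inequality gives $u_Qv_Q\ge1$. Rychkov's class $\Aloc$ \cite{Ry} is defined by $u_Qv_Q\le C$ for $\ell(Q)\le1$. Tang's class $A_p(\varphi)$ is defined by $u_Qv_Q\le C\varphi(|Q|)$ for all $Q$, where $\varphi(t)=(1+t)^{\alpha_0}$. Thus $A_p\subset A_p(\varphi)\subset\Aloc$.

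Let $\cD_j$ be the dyadic cubes of sidelength $2^{-j}$, and put $\tau=\max(\rho,\delta)$. For each integer $j\ge0$ we use three nested grids, and reserve letters for their cubes:
$$Q\in\cD_j,\qquad P\in\cP_j=\cD_{\lfloor\tau j\rfloor},\qquad R,R'\in\cR_j=\cD_{\lfloor\rho j\rfloor}.$$
For a sequence $c=(c_Q)_{Q\in\cD_j}$, let $\|c\|_{q,E}$ be the $\ell^q$ norm of $(c_Q)_{Q\subset E}$. Put
$$\frac1{q_1}=\Big(\frac1p-\frac12\Big)_+,\qquad \frac1{q_2}=\Big(\frac12-\frac1p\Big)_+,\qquad D_j(R,R')=1+2^{\rho j}\dist(R,R'),$$
$$W_j(R,R')=2^{jm}\Big(\sum_{P\subset R}\|u\|_{q_1,P}^p\Big)^{1/p}\|v\|_{q_2,R'} .$$
We say that $\w\in A_p(m,\rho,\delta)$ if there are $C,\kappa\ge0$ such that
\begin{equation}\label{A}
W_j(R,R')\le C\,D_j(R,R')^\kappa\qquad\text{for all } j\ge0,\ R,R'\in\cR_j .
\end{equation}
When $\delta\le\rho$, the sum over $P$ has the single term $P=R$. Finally, set
$$m(r,s)=-n\Big(\frac{1-\rho}{\min(r,2)}-\frac{1-\tau}{\max(s,2)}\Big),\qquad m_p=m(p,p).$$
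The number $m_p$ is the critical order for unweighted $L^p$; see \cite{Fe,AH,Wa}. No weight satisfies (\ref{A}) when $m>m_p$.

Our main result is the following.

\begin{thm}\label{T1}
Let $1<p<\infty$, $m\in\R$ and $0\le\rho,\delta\le1$.
\begin{enumerate}
\item[(a)] Let $\delta<1$ and $\w\in\Aloc$. Every $T\in L^m_{\rho,\delta}$ is bounded on $L^p(\w)$ if and only if $\w\in A_p(m,\rho,\delta)$.
\item[(b)] If $\delta<1$, $\rho>0$ and $m=m_p$, this equivalence holds for every weight.
\item[(c)] Let $\w$ be any weight. If every $T\in L^m_{\rho,\delta}$ is bounded on $L^p(\w)$, then $\w\in A_p(m,\rho,\delta)$. Conversely, if $\w\in A_p(m,\rho,\delta)$, then every $T\in L^{m'}_{\rho,\delta}$ with $m'<m$ is bounded on $L^p(\w)$.
\end{enumerate}
\end{thm}

We shall see that $A_p(0,1,\delta)=\bigcup_{\alpha_0>0}A_p(\varphi)$. So the case $(m,\rho)=(0,1)$ contains Theorem 1.1 of \cite{Ta} and its converse. The restriction $\delta<1$ in (a) is needed, since $L^0_{1,1}$ contains operators unbounded on $L^2$ \cite{St}.

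\begin{cor}\label{C1}
Let $\delta<1$ and $1\le r<p<s\le\infty$. Every $T\in L^m_{\rho,\delta}$ is bounded on $L^p(\w)$ for every $\w\in A_{p/r}\cap RH_{(s/p)'}$ if and only if $m\le m(r,s)$.
\end{cor}

This is known for $s=\infty$ \cite{Wa}, and in essence for $\delta\le\rho$ \cite{BC}. The case $\rho<\delta$, $s<\infty$ appears to be new.

For $b\in BMO$ and $\delta<1$, the commutator is defined by $\av{[b,T]f,g}=\av{bTf,g}-\av{bf,T^*g}$; here $T^*g$ is a Schwartz function.

\begin{thm}\label{T2}
Let $\rho,\delta<1$ and $\w\in\Aloc$. The following are equivalent.
\begin{enumerate}
\item[(a)] For each $T\in L^m_{\rho,\delta}$ there is $C$ such that, for all $b\in BMO$,
$$\|[b,T]f\|_{L^p(\w)}\le C\|b\|_{BMO}\|f\|_{L^p(\w)}.$$
\item[(b)] There are $C,\kappa$ such that $(1+j)W_j(R,R')\le CD_j(R,R')^\kappa$ for all $j,R,R'$.
\end{enumerate}
\end{thm}

For the weights in Corollaries 1.1 and 1.2 of \cite{Ta}, both theorems become numerical.

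\begin{cor}\label{C2}
Let $\delta\le\rho<1$ and $\w(x)=(1+|x|)^{\gamma_1}|x|^{\gamma_2}$, where $\gamma_1\in\R$ and $-n<\gamma_2<n(p-1)$. Put $\theta=\gamma_2/p$, $\theta_0=n(\frac12-\frac1p)$ and
$$m^*=-(1-\rho)\max\{|\theta|,|\theta_0|,|\theta-\theta_0|\}.$$
Every $T\in L^m_{\rho,\delta}$ is bounded on $L^p(\w)$ if and only if $m\le m^*$, except when $\theta=\theta_0\ne0$; in that case the condition is $m<m^*$. The commutator estimate holds for every such $T$ if and only if $m<m^*$.
\end{cor}

For $\w\notin\Aloc$, Theorem \ref{T1} leaves at most one order undecided. One would like (\ref{A}) to decide that order too. In general it does not, and neither does any other condition invariant under bi-Lipschitz changes of variable.

\begin{thm}\label{T3}
Let $n\ge2$ and $\delta\le\rho<1$. There are a weight $\w$ and a measure preserving bi-Lipschitz diffeomorphism $\Phi$ of $\R^n$ with the following properties. Both $\w$ and $\w\circ\Phi$ belong to $A_2(-1,\rho,\delta)$. Every $T\in L^{-1}_{\rho,\delta}$ is bounded on $L^2(\w)$, but some $T\in L^{-1}_{\rho,\delta}$ is unbounded on $L^2(\w\circ\Phi)$.
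\end{thm}

We remark that for $p=2$ and $\delta\le\rho$, condition (\ref{A}) is an averaged form of $\mathcal M_{\rho,m}\w\le C\w$, where $\mathcal M_{\rho,m}$ is the maximal function of \cite{Be}. Proposition \ref{P21} below is a weighted relative of the endpoint summation principle of Pramanik, Rogers and Seeger \cite{PRS}.

Section 2 collects the facts about weights. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 3, Theorem \ref{T2} and Corollary \ref{C2} in Section 4, and Theorem \ref{T3} in Section 5.

\section{Some properties of the weights}

If $\w\in\Aloc$ and $I\in\cD_0$, then $\w|_{3I}$ extends by reflection to an $A_p$ weight, with constant independent of $I$; see \cite[\S1]{Ry}. The usual properties of $A_p$ weights \cite{GR} and the John--Nirenberg inequality therefore give the following. We write $b_S=\av b_S$.

\begin{lem}\label{L21}
Let $\w\in\Aloc$, let $\mu$ be $\w$ or $\sigma$, and let $S$ be a dyadic cube with $\ell(S)\le1$. The following hold uniformly in $S$.
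\begin{enumerate}
\item[(i)] For some $\epsilon>0$, $\mu(S')\le C(\ell(S')/\ell(S))^\epsilon\mu(S)$ for all dyadic $S'\subset S$.
\item[(ii)] $\int_S|b-b_S|^q\mu\le C_q\|b\|_{BMO}^q\,\mu(S)$ for $1\le q<\infty$.
\end{enumerate}
\end{lem}

Let $K_1\sim2^{jn(\tau-\rho)}$ be the number of cubes $P$ in a cube $R$, and let $K_2\sim2^{jn(1-\tau)}$ be the number of cubes $Q$ in a cube $P$.

\begin{lem}\label{L22}
\begin{enumerate}
\item[(i)] $c\,2^{j(m-m_p)}u_Rv_{R'}\le W_j(R,R')\le2^{j(m+n)}\w(R)^{1/p}\sigma(R')^{1/p'}$.
\item[(ii)] If $\w\in\Aloc\cap A_p(m,\rho,\delta)$, then $m\le m_p$ and $\w\in A_p(\varphi)$ for some $\alpha_0$.
\item[(iii)] If $\rho>0$, then $A_p(m_p,\rho,\delta)\subset\Aloc$.
\item[(iv)] $A_p(0,1,\delta)=\bigcup_{\alpha_0>0}A_p(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\|u\|_{p,R}=(K_1K_2)^{1/p}u_R=2^{jn/p}\w(R)^{1/p}$. Since $q_1\ge p$,
$$K_2^{1/q_1-1/p}\|u\|_{p,P}\le\|u\|_{q_1,P}\le\|u\|_{p,P}.$$
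The same argument applies to $v$, because $q_2\ge p'$. It remains to note that $K_1^{1/p}K_2^{1/q_1}(K_1K_2)^{1/q_2}\sim2^{-jm_p}$.

(ii) The first claim follows from (i) with $R=R'$. For $j=0$, (\ref{A}) reads
\begin{equation}\label{unit}
u_Iv_{I'}\le C(1+\dist(I,I'))^\kappa,\qquad I,I'\in\cD_0 .
\end{equation}
If $\ell(S)>1$, then $u_Sv_S\le C\max u_Iv_{I'}\le C\ell(S)^\kappa$, where the maximum is over $I,I'$ meeting $S$.

(iii) By (i), $u_Rv_{R'}\le C$ for equal or adjacent $R,R'\in\cR_j$. As $j$ varies, $\lfloor\rho j\rfloor$ takes every nonnegative integer value. Any cube of sidelength at most $1$ is covered by $2^n$ mutually adjacent dyadic cubes of comparable size, at most $1$.

(iv) One inclusion follows from (ii) and (iii). For the other, note that now $W_j(Q,Q')=u_Qv_{Q'}$. Choose a cube $S\supset Q\cup Q'$ with $\ell(S)\le C2^{-j}D_j(Q,Q')$. Then $u_Qv_{Q'}\le(|S|/|Q|)u_Sv_S\le CD_j(Q,Q')^{n+n\alpha_0}$.
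\end{proof}

The next lemma restates the main results of \cite{Ta}. We include a short proof because we need uniform bounds.

\begin{lem}\label{L23}
Let $\w\in A_p(\varphi)$, $\delta<1$, $a\in S^0_{1,\delta}$ and $\|b\|_{BMO}\le1$. Then $T_a$ and $[b,T_a]$ are bounded on $L^p(\w)$, with norm at most $C\|a\|_N$ for some $N$.
\end{lem}

\begin{proof}
$T_a$ is a Calder\'on--Zygmund operator whose kernel is $O(|x-y|^{-M})$ for $|x-y|\ge1$ and every $M$ \cite[Ch.~VI--VII]{St}. Such operators and their commutators are bounded for $A_p$ weights \cite{GR,ABKP}. Using the extension of $\w|_{3I}$, we get uniform bounds for $1_IT_a1_{3I}$ and $1_I[b,T_a]1_{3I}$, $I\in\cD_0$.

Now let $I'\in\cD_0$ lie outside $3I$. For $x\in I$ and $y\in I'$,
$$|b(x)-b(y)|\le|b(x)-b_I|+|b(y)-b_{I'}|+CD_0(I,I').$$
By the kernel bound, H\"older's inequality, Lemma \ref{L21}(ii) and (\ref{unit}), the operators $1_IT_a1_{I'}$ and $1_I[b,T_a]1_{I'}$ have norm $O(D_0(I,I')^{-n-1})$. Schur's test finishes the proof.
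\end{proof}

Fix a radial $\chi\in C_0^\infty$ with $0\le\chi\le1$, $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. Put $\Delta_0=\chi(D/4)$ and $\Delta_j=\chi(2^{-j-2}D)-\chi(2^{3-j}D)$ for $j\ge1$. Apply Lemma \ref{L23} to finite sums $\sum\pm\Delta_j$ and use Khintchine's inequality. For $\w\in A_p(\varphi)$ and $\|b\|_{BMO}\le1$, this gives
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|\Delta_jf|^2+|[b,\Delta_j]f|^2\Big)^{1/2}\Big\|_{L^p(\w)}\le C\|f\|_{L^p(\w)} .
\end{equation}
The same holds on $L^{p'}(\sigma)$, since $\sigma\in A_{p'}(\varphi)$.

For $Q\in\cD_j$, put
$$c_Q(f)=\sigma(Q)^{-1/p'}\int_Q|f|,\qquad d_Q(g)=\w(Q)^{-1/p}\int_Q|g|,$$
and define
$$X_j(f)=\Big(\sum_{R\in\cR_j}\|c(f)\|_{\max(p,2),R}^p\Big)^{1/p},\qquad Y_j(g)=\Big(\sum_{P\in\cP_j}\|d(g)\|_{\max(p',2),P}^{p'}\Big)^{1/p'}.$$
For every weight, H\"older's inequality gives
\begin{equation}\label{triv}
X_j(f)\le\|f\|_{L^p(\w)},\qquad Y_j(g)\le\|g\|_{L^{p'}(\sigma)} .
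\end{equation}
The next proposition allows us to sum over $j$ without loss. Given $b$, let $B_j$ be the function equal to $1+|b-b_Q|$ on each $Q\in\cD_j$. For $b=0$ we have $B_j=1$.

\begin{prop}\label{P21}
Let $\w\in\Aloc$, $\tau<1$ and $\|b\|_{BMO}\le1$. Then
$$\sum_{j\ge0}X_j(B_jf_j)^p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(\w)}^p,$$
$$\sum_{j\ge0}Y_j(B_jg_j)^{p'}\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^{p'}(\sigma)}^{p'}.$$
\end{prop}

\begin{proof}
We prove the first inequality. The second follows in the same way, with $(p',\w,\tau)$ in place of $(p,\sigma,\rho)$. Let $F=(\sum|f_j|^2)^{1/2}$.

{\it Case 1: $p\ge2$.} H\"older's inequality and Lemma \ref{L21}(ii) give $c_Q(B_jf_j)\le C\|f_j1_Q\|_{L^p(\w)}$. Now use $\sum|f_j|^p\le F^p$.

{\it Case 2: $p<2$.} Put $h=F/\sigma$, so that $\|h\|_{L^p(\sigma)}=\|F\|_{L^p(\w)}$. Fix $1<t<p$ and let $h_Q=(\sigma(Q)^{-1}\int_Qh^t\sigma)^{1/t}$. By Lemma \ref{L21}(ii),
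$$c_Q(B_jf_j)\le C\sigma(Q)^{1/p}h_Q.$$
For $k\in\mathbb Z$, let $\mathcal I_k$ be the family of maximal dyadic cubes $I$ with $\ell(I)\le1$ and $h_I>2^k$. The dyadic maximal theorem on $L^{p/t}(\sigma)$ gives
\begin{equation}\label{doob}
\sum_k2^{kp}\sum_{I\in\mathcal I_k}\sigma(I)\le C\|h\|_{L^p(\sigma)}^p .
\end{equation}
Each $Q$ with $2^k<h_Q\le2^{k+1}$ lies in some $I\in\mathcal I_k$. Since $z\mapsto z^{p/2}$ is subadditive,
$$\sum_jX_j(B_jf_j)^p\le C\sum_k2^{kp}\sum_{I\in\mathcal I_k}\Sigma(I),$$
where, for $I\in\cD_i$,
$$\Sigma(I)=\sum_{j\ge i}\sum_{R\in\cR_j}\Big(\sum_{Q\in\cD_j,\ Q\subset R\cap I}\sigma(Q)^{2/p}\Big)^{p/2}.$$
If $R\cap I$ is not empty, it is a dyadic cube of generation $\max(i,\lfloor\rho j\rfloor)\le i+\rho(j-i)$. By Lemma \ref{L21}(i), each $Q$ in the inner sum therefore satisfies $\sigma(Q)\le C2^{-\epsilon(1-\rho)(j-i)}\sigma(R\cap I)$. Writing $\sigma(Q)^{2/p}=\sigma(Q)^{2/p-1}\sigma(Q)$, we obtain
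$$\Sigma(I)\le C\sum_{j\ge i}2^{-\epsilon(1-\rho)(1-p/2)(j-i)}\sum_{R\in\cR_j}\sigma(R\cap I)\le C\sigma(I).$$
Now apply (\ref{doob}).
\end{proof}

\section{The proof of Theorem \ref{T1}}

We estimate a single frequency scale from above, and then show by a random construction that the estimate is attained.

Call $e(x,\xi)$ a {\it $j$-symbol} if it vanishes for $|\xi|>2^{j+1}$ and
$$|\partial_x^\alpha\partial_\xi^\beta e|\le C_{\alpha,\beta}2^{j(m+\delta|\alpha|-\rho|\beta|)},$$
with constants independent of $j$. Given a symbol $a$, put $a_0=a\chi(\xi)$ and $a_j=a\,(\chi(2^{-j}\xi)-\chi(2^{1-j}\xi))$ for $j\ge1$, and let $T_j=T_{a_j}$. If $a\in S^m_{\rho,\delta}$, the $a_j$ are $j$-symbols. Also $\av{T_af,g}=\sum_j\av{T_jf,g}$ for $f,g\in C_0^\infty$.

\begin{lem}\label{L31}
Let $e$ be a $j$-symbol, $f\in L^1$, $P\subset R$ and $N>n$. Then
$$\Big(\sum_{Q\subset P}\sup_Q|T_ef|^2\Big)^{1/2}\le C_N2^{jm}\sum_{R'}D_j(R,R')^{-N}\Big(\sum_{Q\subset R'}\av{|f|}_Q^2\Big)^{1/2}.$$
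\end{lem}

\begin{proof}
We use the Sobolev inequality on a cube $S$,
\begin{equation}\label{sob}
\sup_S|F|^2\le C\sum_{|\alpha|\le n}\ell(S)^{2|\alpha|}\av{|\partial^\alpha F|^2}_S .
\end{equation}

{\it Step 1.} Let $\mu(\xi)$ be a $j$-symbol independent of $x$. We claim that
\begin{equation}\label{mult}
\|1_R\,\mu(D)\,1_{R'}\|_{L^2\to L^2}\le C_N2^{jm}D_j(R,R')^{-N}.
\end{equation}
If $d=\dist(R,R')=0$, this is Plancherel's theorem. Otherwise $d\ge2^{-\rho j}$, and we may multiply the convolution kernel by $1-\chi(2x/d)$ without changing the operator. The new multiplier is $\mu-\mu*k_d$, where $k_d(\xi)=(d/2)^n\hat\chi(d\xi/2)$. The function $k_d$ has integral $1$, and all its higher moments vanish. Taylor's formula gives $\|\mu-\mu*k_d\|_\infty\le Cd^{-N}\|\nabla^N\mu\|_\infty$, which proves (\ref{mult}).

{\it Step 2.} Let $h\in L^2$. For $x\in P$ we have $|T_eh(x)|\le\sup_{z\in P}|e(z,D)h(x)|$. Apply (\ref{sob}) in $z$ and integrate in $x$. Since $\ell(P)\le2^{1-\delta j}$, the estimate (\ref{mult}) applies to $\ell(P)^{|\alpha|}\partial_z^\alpha e(z,\cdot)$ for each $z$. Hence
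\begin{equation}\label{loc}
\|T_eh\|_{L^2(P)}\le C2^{jm}\sum_{R'}D_j(R,R')^{-N}\|h\|_{L^2(R')} .
\end{equation}

{\it Step 3.} Take $h=\chi(2^{-j-1}D)f$, so that $T_ef=T_eh$. The operators $2^{-j|\alpha|}\partial^\alpha T_e$ also have $j$-symbols, because $\rho,\delta\le1$. By (\ref{sob}) on each $Q$, the left side of the lemma is at most $C2^{jn/2}$ times the right side of (\ref{loc}). On a cube $Q$,
$$|h|\le C\sum_{Q'\in\cD_j}(1+2^j\dist(Q,Q'))^{-N-n-1}\av{|f|}_{Q'}.$$
Young's inequality for sequences therefore gives
$$2^{jn/2}\|h\|_{L^2(R')}\le C\sum_{R''\in\cR_j}D_j(R',R'')^{-N}\Big(\sum_{Q\subset R''}\av{|f|}_Q^2\Big)^{1/2}.$$
Finally, $\sum_{R'}D_j(R,R')^{-N}D_j(R',R'')^{-N}\le CD_j(R,R'')^{-N}$.
\end{proof}

For nonnegative sequences $c,d$ indexed by $\cD_j$, put
$$\Lambda_{R,R'}(c,d)=2^{jm}\|vc\|_{2,R'}\sum_{P\subset R}\|ud\|_{2,P}.$$
H\"older's inequality gives
\begin{equation}\label{hol}
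\Lambda_{R,R'}(c,d)\le W_j(R,R')\,\|c\|_{\max(p,2),R'}\Big(\sum_{P\subset R}\|d\|^{p'}_{\max(p',2),P}\Big)^{1/p'}.
\end{equation}
The cases of equality in H\"older's inequality show that
\begin{equation}\label{sup}
\sup\{\Lambda_{R,R'}(c,d):\ \|c\|_{\ell^p}\le1,\ \|d\|_{\ell^{p'}}\le1\}=W_j(R,R').
\end{equation}
Since $\av{|f|}_Q=|Q|^{-1/p}v_Qc_Q(f)$ and $\int_Q|g|=|Q|^{1/p}u_Qd_Q(g)$, Lemma \ref{L31} implies
\begin{equation}\label{form}
|\av{T_ef,g1_R}|\le C_N\sum_{R'}D_j(R,R')^{-N}\Lambda_{R,R'}(c(f),d(g)).
\end{equation}
Sum over $R$, and use (\ref{hol}) and Schur's test with $N>\kappa+n$. We obtain:

\begin{prop}\label{P31}
If $\w\in A_p(m,\rho,\delta)$ and $e$ is a $j$-symbol, then
$$|\av{T_ef,g}|\le CX_j(f)Y_j(g).$$
\end{prop}

The following lemma reverses (\ref{form}).

\begin{lem}\label{L32}
Let $\w$ be any weight, and fix $j,R,R'$. Let $c,d\ge0$ be supported on the cubes $Q\subset R'$ and $Q\subset R$, respectively. There are functions $f,g$ and a symbol $a$ with compact $\xi$-support such that:
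\begin{enumerate}
\item[(i)] $f$ vanishes off the cubes with $c_Q\ne0$, and $g$ vanishes off those with $d_Q\ne0$;
\item[(ii)] $\|f\|_{L^p(\w)}\le\|c\|_{\ell^p}$ and $\|g\|_{L^{p'}(\sigma)}\le\|d\|_{\ell^{p'}}$;
\item[(iii)] $\|a\|_N\le C_ND_j(R,R')^N$ for all $N$;
\item[(iv)] $|\av{T_af,g}|\ge C^{-1}\Lambda_{R,R'}(c,d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda_P=\|vc\|_{2,R'}\|ud\|_{2,P}$. Split the cubes $P\subset R$ into at most $2^n$ classes according to the parities of their lattice coordinates. Within a class, the cubes $2P$ have disjoint interiors. Choose a class $\cE$ carrying at least $2^{-n}$ of $\sum\lambda_P$. With independent random signs $\epsilon_Q,\epsilon_Q'$, define
$$f=\sum_Q\epsilon_Qc_Q\,\sigma(Q)^{-1/p}\sigma1_Q,\qquad g_P=\sum_{Q\subset P}\epsilon'_Qd_Q\,\w(Q)^{-1/p'}\w1_Q,\qquad g=\sum_{P\in\cE}g_P .$$
Then (i) and (ii) hold. Up to sign, the terms of $f$ and $g_P$ are probability densities on the cubes $Q$, multiplied by $|Q|^{1/p'}v_Qc_Q$ and $|Q|^{1/p}u_Qd_Q$ respectively.

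Fix a nonzero $\psi\in C_0^\infty$, $\psi\ge0$, supported in $0<|\xi|<1/(10n)$, and put
$$H_P(\xi)=\psi(2^{-j}\xi)\hat f(\xi)\overline{\hat g_P(\xi)} .$$
On the support of $\psi(2^{-j}\cdot)$, the Fourier transform of a probability density on $Q$ has modulus at least $1/2$. Khintchine's inequality, applied to each of the two independent factors, gives
$$\mathbb E\|H_P\|_1\ge C^{-1}\lambda_P.$$
Let $L=2^{-\rho j}D_j(R,R')$. Then $L\ge2^{-j}$, and $|x-y|\le CL$ for $x\in R$, $y\in R'$. Differentiate the formula
$$\hat f(\xi)\overline{\hat g_P(\xi)}=\iint e^{2\pi i(x-y)\cdot\xi}f(y)g_P(x)\,dx\,dy$$
and use the orthonormality of the products $\epsilon_Q\epsilon'_{Q'}$. This gives
$$\mathbb E\|\nabla H_P\|_1\le CL\lambda_P.$$

Let $\zeta\in C_0^\infty$ be even and nonnegative, supported in the unit ball, with integral $1$. Put $\zeta_t=t^{-n}\zeta(\cdot/t)$ with $t=\eta/L$, and
$$\mu_P=\psi(2^{-j}\cdot)\,\big(\zeta_t*\overline{\operatorname{sgn}H_P}\big).$$
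Then $|\partial^\beta\mu_P|\le C_{\beta,\eta}L^{|\beta|}$, and
$$\operatorname{Re}\av{\mu_P(D)f,g_P}=\operatorname{Re}\int\overline{\operatorname{sgn}H_P}\;(\zeta_t*H_P)\ge\|H_P\|_1-t\|\nabla H_P\|_1 .$$
If $\eta$ is a small constant, the expectation of the right side is at least $C^{-1}\lambda_P$. So the signs can be chosen with
$$\sum_{P\in\cE}\operatorname{Re}\av{\mu_P(D)f,g_P}\ge C^{-1}\sum_{P\subset R}\lambda_P.$$

If $\delta\le\rho$, then $\cE=\{R\}$, and we take $a=2^{jm}\mu_R$. If $\delta>\rho$, we take
$$a(x,\xi)=2^{jm}\sum_{P\in\cE}\chi_P(x)\mu_P(\xi),$$
where $\chi_P\in C_0^\infty(2P)$ equals $1$ on $P$ and $|\partial^\alpha\chi_P|\le C_\alpha2^{\delta j|\alpha|}$. In both cases (iv) holds. So does (iii), because $1+|\xi|\sim2^j$ on the support of $a$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}\quad {\it Part (c).} Suppose that every $T\in L^m_{\rho,\delta}$ is bounded. Apply the Banach--Steinhaus theorem on the Fr\'echet space $S^m_{\rho,\delta}$ to the functionals $a\mapsto\av{T_af,g}$. It gives $C$ and $N$ such that
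\begin{equation}\label{BS}
|\av{T_af,g}|\le C\|a\|_N\|f\|_{L^p(\w)}\|g\|_{L^{p'}(\sigma)} .
\end{equation}
If $a$ has compact $\xi$-support, the kernel of $T_a$ is bounded. Then (\ref{BS}) extends by density to all compactly supported $f\in L^p(\w)$ and $g\in L^{p'}(\sigma)$. Lemma \ref{L32} and (\ref{sup}) now give (\ref{A}) with $\kappa=N$.

Conversely, assume (\ref{A}), and let $a\in S^{m'}_{\rho,\delta}$ with $m'<m$. Then $2^{j(m-m')}a_j$ is a $j$-symbol. By Proposition \ref{P31} and (\ref{triv}), $T_j$ has norm $O(2^{-j(m-m')})$, which is summable.

{\it Part (a).} Necessity is contained in (c). Assume (\ref{A}). By Lemma \ref{L22}(ii), $\w\in A_p(\varphi)$ and $m\le m_p$. If $\rho=1$, then $m\le0$ and Lemma \ref{L23} applies. So let $\rho<1$, and hence $\tau<1$.

We use the usual symbol smoothing \cite{Tay}. Write
$$a_j=a_j^\flat+a_j^\sharp,\qquad a_j^\flat=\chi(2^{3-j}D_x)a_j ,$$
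and let $T_j^\flat,T_j^\sharp$ be the corresponding operators. Then $a_j^\flat$ is a $j$-symbol. By the mean value theorem, so is $2^{j(1-\delta)}a_j^\sharp$. Hence the norms of the $T_j^\sharp$ are summable, as in (c).

The $x$-spectrum of $a_j^\flat$ lies in the ball of radius $2^{j-2}$. It follows that
\begin{equation}\label{flat}
T_j^\flat=\Delta_jT_j^\flat\Delta_j .
\end{equation}
Proposition \ref{P31}, H\"older's inequality in $j$, Proposition \ref{P21} and (\ref{LP}) give
$$\sum_j|\av{T_j^\flat f,g}|\le C\sum_jX_j(\Delta_jf)Y_j(\Delta_jg)\le C\|f\|_{L^p(\w)}\|g\|_{L^{p'}(\sigma)} .$$

{\it Part (b)} follows from (a), (c) and Lemma \ref{L22}(iii). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}\quad Put $1/t_1=1/p-1/s$ and $1/t_2=1/r-1/p$, so that $t_1\ge p$ and $t_2\ge p'$. A weight lies in $A_{p/r}\cap RH_{(s/p)'}$ exactly when
\begin{equation}\label{RH}
\av{\w^{t_1/p}}_S^{1/t_1}\av{\w^{-t_2/p}}_S^{1/t_2}\le C\qquad\text{for all cubes }S .
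\end{equation}
By Jensen's inequality, $\|u\|_{t_1,R}\le(K_1K_2)^{1/t_1}\av{\w^{t_1/p}}_R^{1/t_1}$, and similarly for $v$. Apply H\"older's inequality to the finite sums in $W_j$, and then (\ref{RH}) on a smallest cube containing $R\cup R'$. This gives
\begin{align*}
W_j(R,R')&\le C2^{jm}K_1^{1/p}K_2^{\max(1/q_1,1/t_1)}(K_1K_2)^{\max(1/q_2,1/t_2)}D_j(R,R')^n\\
&\le C2^{j(m-m(r,s))}D_j(R,R')^n .
\end{align*}
Theorem \ref{T1}(a) now gives sufficiency.

For necessity, choose for each large $j$ a cube $R_j\in\cR_j$ containing $2^je_1$, and put $R_j'=R_j+2\ell(R_j)e_1$. Let $\nu_1$ be the measure with mass $|P|$ at the center of each $P\in\cP_j$, $P\subset R_j$, for all these $j$. Let $\nu_2$ have mass $|R_j'|$ at the center of each $R_j'$. Let $M$ be the Hardy--Littlewood maximal operator, and fix $0<\eta<1$. By \cite{CR}, the functions $h_i=(1+M\nu_i)^\eta$ are $A_1$ weights. Hence $\w=h_1^{p/t_1}h_2^{-p/t_2}$ satisfies (\ref{RH}).

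We have $h_2\sim1$ on $R_j$ and $h_1\sim1$ on $R_j'$. Therefore $u_Q\ge c$ for all $Q\subset R_j$, and $u_Q\ge cK_2^{\eta/t_1}$ for some $Q$ in each $P\subset R_j$. Likewise $v_Q\ge c$ for all $Q\subset R'_j$, and $v_Q\ge c(K_1K_2)^{\eta/t_2}$ for one of them. Thus
$$W_j(R_j,R_j')\ge c\,2^{jm}K_1^{1/p}K_2^{\max(1/q_1,\eta/t_1)}(K_1K_2)^{\max(1/q_2,\eta/t_2)},$$
while $D_j(R_j,R_j')\le C$. If $m>m(r,s)$ and $\eta$ is close to $1$, then (\ref{A}) fails. \qed

\section{The proof of Theorem \ref{T2}}

We abbreviate $D=D_j(R,R')$ in this section.

\medskip
\noindent{\bf Proof that (b) implies (a).}\quad We may assume that $b$ is real and $\|b\|_{BMO}\le1$. Let $e$ be a $j$-symbol. For each $R$,
$$\av{[b,T_e]f,g1_R}=\av{T_ef,(b-b_R)g1_R}-\av{T_e((b-b_R)f),g1_R}.$$
On $R'$ we have $|b-b_R|\le C(1+j)DB_j$. So (\ref{form}), (\ref{hol}) and (b) give
\begin{equation}\label{com}
|\av{[b,T_e]f,g}|\le CX_j(B_jf)Y_j(B_jg).
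\end{equation}
By Proposition \ref{P21} with a single nonzero term, $[b,T_j^\sharp]$ has norm $O(2^{-j(1-\delta)})$. By (\ref{flat}),
$$[b,T_j^\flat]=[b,\Delta_j]T_j^\flat\Delta_j+\Delta_j[b,T_j^\flat]\Delta_j+\Delta_jT_j^\flat[b,\Delta_j].$$
Proposition \ref{P31} and (\ref{com}) bound $|\av{[b,T_j^\flat]f,g}|$ by a constant times
$$X_j(\Delta_jf)Y_j([b,\Delta_j]g)+X_j(B_j\Delta_jf)Y_j(B_j\Delta_jg)+X_j([b,\Delta_j]f)Y_j(\Delta_jg).$$
By Proposition \ref{P21} and (\ref{LP}), the sum over $j$ is at most $C\|f\|_{L^p(\w)}\|g\|_{L^{p'}(\sigma)}$. \qed

\medskip
\noindent{\bf Proof that (a) implies (b).}\quad As in (\ref{BS}), the Banach--Steinhaus theorem bounds the norm of $[b,T_a]$ by $C\|a\|_N\|b\|_{BMO}$. Let $c,d$ be as in Lemma \ref{L32}. Suppose that a bounded function $b$ is constant on the union of the cubes with $c_Q\neq0$, and constant on the union of those with $d_Q\ne0$. If the two constants differ by $\lambda>0$, then $|\av{[b,T_a]f,g}|=\lambda|\av{T_af,g}|$ for the functions of that lemma. Hence
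\begin{equation}\label{test}
\lambda\,\Lambda_{R,R'}(c,d)\le CD^N\|b\|_{BMO}\|c\|_{\ell^p}\|d\|_{\ell^{p'}} .
\end{equation}

Take $j=0$ and $b=1_R$. We get (\ref{unit}) for distinct unit cubes, and for equal cubes it follows from $\w\in\Aloc$. By Lemma \ref{L22}(i), (b) then holds in any bounded range of $j$. From now on $j$ is large.

Fix $0<\epsilon<1-\tau$, and put $k=\lceil2^{\epsilon j}\rceil$ and $Q^*=(2k+1)Q$. Then $\ell(Q^*)\le1$, and $Q^*\subset2P$ whenever $Q\subset P$. With $x_Q$ the center of $Q$, define
$$\beta_Q(x)=\min\Big\{\log k,\ \log^+\frac{k2^{-j}}{2|x-x_Q|_\infty}\Big\}.$$
This function equals $\log k\sim j$ on $Q$ and vanishes off $Q^*$. Also $\|\beta_Q\|_{BMO}\le C$ and $\int\beta_Q\le C|Q^*|$. Any sum of such functions with disjoint $Q^*$ has $BMO$ norm at most $C$. Indeed, a cube of sidelength at most $\ell(Q^*)$ meets boundedly many of the supports, and on larger cubes the mean of the sum is bounded.

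Choose $Q,Q'\subset R$ with $Q'\not\subset Q^*$. With $b=\beta_Q$, (\ref{test}) gives $j2^{jm}u_Qv_{Q'}\le C$ and $j2^{jm}u_{Q'}v_Q\le C$. Multiplying, we find $j2^{jm}\le C$, so $m<0$. Decrease $\epsilon$ so that $n\epsilon<-m$. Since $\w\in\Aloc$,
\begin{equation}\label{near}
j2^{jm}\|u\|_{p,Q^*}\|v\|_{p',Q^*}=j2^{jm}(2k+1)^nu_{Q^*}v_{Q^*}\le C .
\end{equation}

{\it Case 1: $p\le2$.} Here $\|v\|_{q_2,R'}=v_Q$ for some $Q\subset R'$. Split $u$ into its parts inside and outside $Q^*$. The inner part contributes at most $C$ to $jW_j(R,R')$, by (\ref{near}) and $q_1\ge p$. The outer part contributes at most $CD^N$, by (\ref{test}) with $b=\beta_Q$, $c$ supported at $Q$, and $d$ extremal among sequences supported outside $Q^*$.

{\it Case 2: $p>2$.} For each $P\subset R$, choose $Q_P\subset P$ at which $u$ is largest, and put $\alpha_P=u_{Q_P}^p$. Choose a parity class $\cE_0$ with
$$A:=\sum_{P\in\cE_0}\alpha_P\ge2^{-n}\sum_{P\subset R}\alpha_P.$$
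The cubes $Q_P^*$, $P\in\cE_0$, are disjoint. For $\cE\subset\cE_0$, let $G(\cE)=R'\setminus\bigcup_{P\in\cE}Q_P^*$. Apply (\ref{test}) with $b=\sum_{P\in\cE}\beta_{Q_P}$ to get
\begin{equation}\label{far}
j2^{jm}\Big(\sum_{P\in\cE}\alpha_P\Big)^{1/p}\|v\|_{q_2,G(\cE)}\le CD^N .
\end{equation}
If $\alpha_P\ge A/3$ for some $P\in\cE_0$, use (\ref{far}) with $\cE=\{P\}$, and use (\ref{near}) for the part of $v$ in $Q_P^*$. Otherwise, split $\cE_0$ into two families $\cE_1,\cE_2$, each carrying at least $A/3$. Then $G(\cE_1)\cup G(\cE_2)=R'$, and we add the two inequalities (\ref{far}). Either way, $jW_j(R,R')\le CD^N$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}.}\quad The weight belongs to $\Aloc$. The factor $(1+|x|)^{\gamma_1}$ changes $W_j(R,R')$ by at most a power of $D$, so we may assume $\gamma_1=0$. For $Q=2^{-j}(k+[0,1)^n)$,
$$u_Q\sim2^{-j\theta}(1+|k|)^{\theta},\qquad v_Q\sim2^{j\theta}(1+|k|)^{-\theta}.$$
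Let $K=2^{j(1-\rho)}$, and let $R_0\in\cR_j$ have the origin as a vertex. Summing over $|k|\le CK$ gives
$$W_j(R_0,R_0)\sim2^{jm}K^{(n/q_1+\theta)_++(n/q_2-\theta)_+}(1+j)^{\iota}=2^{j(m-m^*)}(1+j)^\iota .$$
Here $\iota=|\frac12-\frac1p|$ if $\theta=\theta_0$, and $\iota=0$ otherwise.

If $\dist(0,R)\le C2^{-\rho j}D$, the same computation with $K$ replaced by $CKD$ gives $W_j(R,R')\le CD^\kappa W_j(R_0,R_0)$. Otherwise $\w$ is comparable to a constant on $R\cup R'$, and $W_j(R,R')\sim2^{jm}K^{|\theta_0|}\le2^{j(m-m^*)}$. Now apply Theorems \ref{T1} and \ref{T2}. \qed

\section{The proof of Theorem \ref{T3}}

Here $p=2$, $m=-1$ and $\sigma=1/\w$. For large integers $k$, put $L_k=2^{-\rho k}$ and $h_k=10nL_ke_1$, and consider the perpendicular slabs
$$F_k=2^ke_1+\{|x_1|\le2^{-k},\ |x|_\infty\le L_k\},$$
$$E_k=2^ke_1+h_k+\{|x_2|\le2^{-k},\ |x|_\infty\le L_k\}.$$
Let $\w=2^{-k}$ on $F_k$, $\w=2^k$ on $E_k$, and $\w=1$ elsewhere.

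Let $\Phi$ be the identity outside the balls $B(2^ke_1+h_k,2\sqrt nL_k)$. In the $k$th ball, let $\Phi$ rotate the concentric sphere of radius $tL_k$ in the $(x_1,x_2)$-plane by an angle $\vartheta(t)$. Here $\vartheta$ is a fixed smooth function, equal to $\pi/2$ for $t\le\sqrt n$ and to $0$ near $2\sqrt n$. Then $\Phi$ is a measure preserving bi-Lipschitz diffeomorphism. The weight $\tilde\w=\w\circ\Phi$ is obtained from $\w$ by replacing $E_k$ with $F_k+h_k$, which is parallel to $F_k$.

Each slab of index $k$ occupies at most the fraction $2^{j-k+1}$ of a cube $Q\in\cD_j$. So for both weights $u_Q^2,v_Q^2\le3\cdot2^j$, and (\ref{A}) holds with $\kappa=0$.

\medskip
\noindent{\it Unboundedness on $L^2(\tilde\w)$.} The symbols
$$a^k(\xi)=e^{-2\pi ih_k\cdot\xi}(1+|\xi|^2)^{-1/2}\chi(2^{-k}\xi)$$
form a bounded set in $S^{-1}_{\rho,\delta}$. Take $f=2^k1_{F_k}$ and $g=f(\cdot-h_k)$. Then $\|f\|_{L^2(\tilde\w)}\|g\|_{L^2(1/\tilde\w)}\sim L_k^{n-1}$. We have $|\hat f(\xi)|\ge cL_k^{n-1}$ when $|\xi_1|\le c2^k$ and $|\xi_i|\le c/L_k$ for $i\ge2$. Therefore
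$$\av{T_{a^k}f,g}=\int\frac{\chi(2^{-k}\xi)|\hat f(\xi)|^2}{(1+|\xi|^2)^{1/2}}\,d\xi\ge cL_k^{n-1}\int_{1/L_k}^{c2^k}\frac{d\xi_1}{\xi_1}\ge c'kL_k^{n-1}.$$
So (\ref{BS}) fails for $\tilde\w$, and some operator of the class is unbounded.

\medskip
\noindent{\it Boundedness on $L^2(\w)$.} Let $a\in S^{-1}_{\rho,\delta}$. Let $\mathbb A_jf$ be the function equal to $\av{|f|}_Q$ on each $Q\in\cD_j$. Since $\cP_j=\cR_j$, Lemma \ref{L31} gives
\begin{equation}\label{five}
|\av{T_jf,g}|\le C2^{-j}\big(1+\dist(\supp f,\supp g)\big)^{-1}\|\mathbb A_jf\|_2\|\mathbb A_jg\|_2 .
\end{equation}
Write $f=f_0+\sum f_k$ with $f_k=f1_{F_k}$, and $g=g_0+\sum g_l$ with $g_l=g1_{E_l}$. The Cauchy--Schwarz inequality gives
$$\|\mathbb A_jf\|_2\le C2^{j/2}\|f\|_{L^2(\w)},\qquad\|\mathbb A_jf_0\|_2\le\|f_0\|_{L^2(\w)},$$
$$\|\mathbb A_jf_k\|_2\le C2^{\min(j,k)/2}\|f_k\|_{L^2(\w)},$$
and the same bounds hold for $g$ with $\sigma$ in place of $\w$.

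By (\ref{five}), the terms containing $f_0$ or $g_0$ are summable in $j$. A pair $(f_k,g_l)$ with $k\ne l$ contributes at most
$$C\max(k,l)2^{-\max(k,l)}\|f_k\|_{L^2(\w)}\|g_l\|_{L^2(\sigma)},$$
and these coefficients are summable. For the pair $(f_k,g_k)$, the terms with $j>k$ contribute at most $C\|f_k\|_{L^2(\w)}\|g_k\|_{L^2(\sigma)}$.

It remains to estimate $\av{T_ef_k,g_k}$ for $e=\sum_{j\le k}a_j=a\chi(2^{-k}\xi)$. Since $\delta\le\rho$, we have $|\partial_x^\alpha e|\le C_\alpha L_k^{-|\alpha|}(1+|\xi|)^{-1}$. Multiply $e$ by a cutoff in $x$, equal to $1$ on $E_k$ and adapted to a cube of sidelength $4L_k$, and expand in a Fourier series in $x$. The coefficients are $O((1+|\nu|)^{-n-1}(1+|\xi|)^{-1})$, $\nu\in\mathbb Z^n$, and the exponentials can be absorbed into $g_k$. So it suffices to prove
\begin{equation}\label{hilb}
\int\frac{|\hat f(\xi)||\hat g(\xi)|}{|\xi|}\,d\xi\le C\|f\|_{L^2(\w)}\|g\|_{L^2(\sigma)}
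\end{equation}
for $f$ supported in $F_k$ and $g$ supported in $E_k$.

Write $\xi=(\xi_1,\xi_2,\xi'')$. Take the Fourier transform of $f$ in all variables except $x_1$, and let $A(\xi_2,\xi'')$ be the integral of its modulus in $x_1$. Then $|\hat f(\xi)|\le A(\xi_2,\xi'')$ and
$$\|A\|_2\le2^{(1-k)/2}\|f\|_2=\sqrt2\,\|f\|_{L^2(\w)}.$$
In the same way, $|\hat g(\xi)|\le B(\xi_1,\xi'')$ with $\|B\|_2\le\sqrt2\,\|g\|_{L^2(\sigma)}$. Hilbert's inequality gives
$$\iint\frac{A(\xi_2,\xi'')B(\xi_1,\xi'')}{|\xi_1|+|\xi_2|}\,d\xi_1\,d\xi_2\le C\|A(\cdot,\xi'')\|_2\|B(\cdot,\xi'')\|_2 .$$
Integrating in $\xi''$ proves (\ref{hilb}). Summing over $k$ by the Cauchy--Schwarz inequality completes the proof. \qed

\end{document}
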